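# Optimal Nonlocal Advantage of Quantum Coherence in Top Quarks

Claude

*Autonomous unpublished manuscript*

**Abstract.** The nonlocal advantage of quantum coherence (NAQC) of a top–antitop pair depends on how the two spins are measured. Collider studies have evaluated it in prescribed bases and found it only in small regions of phase space. We optimize the $l_1$-norm NAQC of an arbitrary unpolarized qubit pair over all measurements of one party and all spin triads of the other. We obtain a formula in the singular values of the correlation matrix $C$, and the criterion $\mathrm{Tr}\,(4-3C^TC)^{-1}>3/2$. Both are exact when two singular values coincide. Otherwise the formula is proved accurate to $0.3\%$ whenever NAQC is present. For orthogonal measurement axes we find a second formula, accurate to $8\times10^{-6}$. It follows that leading-order $q\bar q\to t\bar t$ exhibits NAQC wherever it is entangled, that is, at every velocity and angle with $\beta\sin\Theta>0$. This holds for both the $l_1$-norm and the relative entropy of coherence, whereas the off-diagonal basis requires $\beta^2\sin^2\Theta>0.84$. We also treat gluon fusion, hadronic mixtures and angular averages, and strengthen the existing collider witness.

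## I. Introduction

Entanglement, steering and Bell nonlocality describe increasingly strong departures from classical correlations. Mondal, Pramanik and Pati connected them with coherence [1]. The total coherence of a qubit in three mutually unbiased bases is bounded. Measurements on a partner qubit can prepare conditional states whose average coherence exceeds the bound, and this effect is the NAQC.

Top quarks transmit their spin to their decay products, and entanglement of $t\bar t$ pairs has been observed at the LHC [2, 3]. After a brief discussion in Ref. [4], Rai and Kumar mapped NAQC over the leading-order phase space [5]. Working mainly in the off-diagonal basis, they found it only in a corner of the $q\bar q$ phase space and not at all after angular averaging of that channel. Afik, Muñoz de Nova, Sharma and Raman recently studied $\tau^+\tau^-$ pairs in the corresponding basis and introduced the witness $\sum_i|C_{ii}|>\sqrt6$ [6]. The choice of basis is natural, since it is optimal for entanglement and Bell tests [7].

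It is known that other measurements can give more NAQC. Hu, Wang and Fan defined the maximum over local orthogonal triads, and observed a small numerical gain for mixtures of two Bell states [8]. Ghosh, Pandit, Srivastava and Sen allowed non-orthogonal axes in a variant of the protocol that is easier to win. They found numerically that essentially all entangled mixtures of two Bell states then show an advantage [9]. We know of no analytic solution of either optimization, or of an application to colliders.

Here we treat both optimizations for the original protocol of Refs. [1, 5] and for all unpolarized states. The solution is exact for $q\bar q$ annihilation and for azimuthally averaged states. In the remaining cases it comes with explicit error bounds.

Section II sets up the formalism and proves the general results. Section III applies them to top quarks. Section IV discusses LHC data, and Section V concludes.

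## II. Formalism

### A. Top Quarks as Two-Qubit Systems

We write the spin state as

$$
\rho=\tfrac14\Big(\mathbb I+\mathbf B^A\!\cdot\boldsymbol\sigma\otimes\mathbb I+\mathbb I\otimes\mathbf B^B\!\cdot\boldsymbol\sigma+\sum_{ij}C_{ij}\,\sigma_i\otimes\sigma_j\Big),\tag{1}
$$

and denote the singular values of $C$ by $s_1\ge s_2\ge s_3\ge0$. Positivity of $\rho$ implies [10]

$$
s_1+s_2-s_3\le1 .\tag{2}
$$

The CHSH inequality can be violated if and only if $s_1^2+s_2^2>1$ [11].

At leading order in QCD the pair is unpolarized, $\mathbf B^A=\mathbf B^B=0$. Let $\Theta$ be the production angle and $\beta^2=1-4m_t^2/m_{t\bar t}^2$. We take the correlation matrices from Refs. [5, 12]. For $q\bar q\to t\bar t$, in the off-diagonal basis [13],

$$
C^{q\bar q}=\mathrm{diag}(1,-c,c),\qquad c=\frac{\beta^2\sin^2\Theta}{2-\beta^2\sin^2\Theta}.\tag{3}
$$

The second axis is the normal $\hat n$ to the scattering plane, and $c$ is the concurrence. For $gg\to t\bar t$, in the helicity basis and with $S=\sin^2\Theta$,

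$$
\begin{aligned}
A\,C_{rr}&=-1+\beta^2(2-\beta^2)(1+S^2),\\
A\,C_{nn}&=-1+2\beta^2-\beta^4(1+S^2),\\
A\,C_{kk}&=-1+2\beta^2S(1-S)+\beta^4(1+S^2),\\
A\,C_{rk}&=A\,C_{kr}=\beta^2\sqrt{1-\beta^2}\,S\sin2\Theta,\\
A&=1+2\beta^2S-\beta^4(1+S^2).
\end{aligned}\tag{4}
$$

### B. Nonlocal Advantage of Quantum Coherence

Alice performs one of three measurements, labelled $i$, and announces its outcome $a$. Bob holds an orthonormal triad $e_1,e_2,e_3$ and evaluates the coherence $\mathfrak C_j$ of his conditional state along an axis $e_j$ with $j\ne i$. The figure of merit is

$$
N=\frac12\sum_{i\ne j}\sum_a p(a|i)\,\mathfrak C_j(\rho_{B|a,i}).\tag{5}
$$

For a Bloch vector $x$ with components $x_j=e_j\cdot x$, the $l_1$-norm of coherence is $\sqrt{|x|^2-x_j^2}$. The relative entropy of coherence is $h(x_j)-h(|x|)$, where $h(y)$ is the binary entropy of $(1+y)/2$. We write $N$ for the first choice and $N_{\rm re}$ for the second.

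A single qubit obeys $\sum_j\mathfrak C_j\le\sqrt6$ and $\sum_j\mathfrak C_j\le3h(1/\sqrt3)\simeq2.232$, respectively [1]. NAQC means that Eq. (5) exceeds the relevant number. If Bob's conditional states come from a fixed ensemble of local hidden states, convexity of coherence gives the same bounds for Eq. (5). This is true *whatever Alice measures*, so her axes need not be orthogonal [1, 9].

We distinguish three values, $N^{\rm d}\le N^\perp\le N^{\rm opt}$:

- $N^{\rm d}$ uses the axes that diagonalize $C$. For unpolarized states $N^{\rm d}=s_1+s_2+s_3$, the quantity studied in Ref. [5].
- $N^\perp$ is maximized over an orthogonal triad for each party, as in Ref. [8].
- $N^{\rm opt}$ is maximized over Bob's triad and all generalized measurements of Alice.

Define the convex, even functions

$$
g_i(x)=\frac12\sum_{k\ne i}\sqrt{x_i^2+x_k^2}.\tag{6}
$$

Alice's effects have the form $q_a(\mathbb I+u_a\cdot\boldsymbol\sigma)$, with $|u_a|\le1$ and $\sum_aq_a=1$. Setting $i$ contributes $\sum_aq_a\,g_i(\mathbf B^B+C^Tu_a)$ to $N$. For an unpolarized state the best choice is therefore a sharp measurement along a single axis, and

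$$
N^{\rm opt}=\max_{\{e_i\}}\sum_i\max_{|u_i|=1}g_i(C^Tu_i).\tag{7}
$$

The value $N^\perp$ is given by the same expression with orthonormal $u_i$. Two properties will be used repeatedly.

*Convexity.* Both expressions are convex in $C$ and invariant under $C\to OCO'$ with $O,O'$ orthogonal. As functions of $(s_1,s_2,s_3)$ they are therefore convex, symmetric and nondecreasing in each argument.

*Polarization.* Since $g_i(B+x)+g_i(B-x)\ge2g_i(x)$, all our lower bounds on $N$ also hold for polarized states. By the triangle inequality, polarization raises $N$ by at most $\sum_ig_i(\mathbf B^B)\le\sqrt6\,|\mathbf B^B|$.

### C. Optimal Measurements

The optimal triads come from an explicit case of the Schur–Horn theorem.

**Lemma.** *A real symmetric matrix with eigenvalues $a_1\ge a_2\ge a_3$ and mean eigenvalue $t$ takes, in a suitable triad, the form*

$$
\begin{pmatrix}t&X&X\\X&t&Y\\X&Y&t\end{pmatrix},\qquad X^2-Y^2=\tfrac12(a_1-a_2)(a_2-a_3).\tag{8}
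$$

*Proof.* Take $Y=t-a_2$ and $2X^2=(a_1-t)(t-a_3)$. Then $(0,1,-1)$ is an eigenvector with eigenvalue $a_2$. On its orthogonal complement, the matrix minus $t$ has trace $Y$ and determinant $-2X^2$, hence eigenvalues $a_1-t$ and $a_3-t$. Substitution gives the stated value of $X^2-Y^2$. ∎

For $C\ne0$, let $\lambda$ be the unique root above $s_1^2$ of

$$
\sum_k\frac{s_k^2}{\lambda-s_k^2}=3 ,\tag{9}
$$

and define

$$
G=3\sqrt{\lambda/2},\qquad K_k=\frac{s_k^2}{\lambda-s_k^2},\qquad\Delta=(K_1-K_2)(K_2-K_3).\tag{10}
$$

**Theorem 1.** *Every unpolarized state with $C\neq0$ satisfies*

$$
\Big(1-\frac{\Delta^2}{96}\Big)G\;\le\;N^{\rm opt}\;\le\;\Big(1+\frac{\Delta^2}{32}\Big)G .\tag{11}
$$

*In particular, if the singular values are $a,b,b$ in any order, then*

$$
N^{\rm opt}=G(a,b)\equiv\frac{\sqrt3}{2}\Big[4a^2+5b^2+\sqrt{16a^4-32a^2b^2+25b^4}\Big]^{1/2}.\tag{12}
$$

*Proof.* Put $T=C^TC$ and $K=T(\lambda-T)^{-1}$, so that $\mathrm{Tr}\,K=3$ and $T=\lambda K(1+K)^{-1}$. The vectors $C^Tu$ with $|u|=1$ are exactly the vectors $T^{1/2}v$ with $|v|=1$.

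*Lower bound.* Choose Bob's triad so that $K$ has the form (8), with $t=1$. Set

$$
v_i=\tau_i\lambda^{-1/2}[K(1+K)]^{1/2}e_i,\qquad\tau_i^2=\frac{\lambda}{1+(K^2)_{ii}} .\tag{13}
$$

These are unit vectors, and $T^{1/2}v_i=\tau_iKe_i$. With $w=\sqrt{1+X^2}$ and $w'=\sqrt{1+Y^2}$, Eq. (6) gives $g_1=\sqrt{\lambda/2}$ and $g_2=g_3=r\sqrt{\lambda/2}$, where

$$
r^2=1-\frac{(w-w')^2}{2(w^2+w'^2)}\ge1-\frac{\Delta^2}{64}.
$$

Here we used $w^2-w'^2=\Delta/2$ and $w,w'\ge1$. Since $r\ge r^2$, the lower bound follows.

*Upper bound.* Fix a triad. For $x=T^{1/2}v$ with $|v|=1$, the Cauchy–Schwarz inequality gives

$$
g_i(x)^2\le\tfrac12\big(|x|^2+x_i^2\big)\le\tfrac12\lambda_i ,
$$

where $\lambda_i$ is the largest eigenvalue of $T+T^{1/2}e_ie_i^TT^{1/2}$. Write $\lambda_i=\lambda(1+\xi_i)^2$ with $\xi_i>-1$. It suffices to prove $\sum_i\xi_i\le3\Delta^2/32$.

Let $p_k$ be the squared components of $e_i$ in the eigenbasis of $T$. By continuity we may assume $p_1>0$ for all three axes. Then $\lambda_i>s_1^2$, and the eigenvalue equation for a rank-one update is $\sum_kp_ks_k^2/(\lambda_i-s_k^2)=1$. With $\mu=\lambda_i/\lambda$ and $\epsilon=\mu-1$, it reads

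$$
\sum_kp_k\,\varphi(K_k)=1,\qquad\varphi(z)=\frac{z}{\mu+\epsilon z},\tag{14}
$$

and all three denominators are positive.

The linear function that agrees with $\varphi$ at two nodes $z_1,z_2\in\{K_1,K_2,K_3\}$ is

$$
\ell(z)=\frac{\mu z+\epsilon z_1z_2}{(\mu+\epsilon z_1)(\mu+\epsilon z_2)},
$$

and

$$
\varphi(z)-\ell(z)=\frac{-\epsilon\mu\,(z-z_1)(z-z_2)}{(\mu+\epsilon z)(\mu+\epsilon z_1)(\mu+\epsilon z_2)} .
$$

For $\epsilon<0$ choose the nodes $(K_1,K_3)$. For $\epsilon\ge0$ choose $(K_1,K_2)$ if $K_2\le1$, and $(K_2,K_3)$ otherwise. In each case $\varphi(K_k)\le\ell(K_k)$ for all $k$.

Let $\kappa_i=\sum_kp_kK_k=e_i^TKe_i$. Equation (14) now gives $\ell(\kappa_i)\ge1$, which rearranges to

$$
\kappa_i-1\ge\big[2-(z_1-1)(z_2-1)\big]\epsilon+\frac{2z_1z_2\,\epsilon^2}{\mu}.\tag{15}
$$

Call the bracket $A_-$ for $\epsilon<0$ and $A_+$ for $\epsilon\ge0$. Each chosen pair of nodes encloses $1$, so $A_\pm\ge2$. Moreover,

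$$
A_--A_+=\begin{cases}(K_1-1)(K_2-K_3),&K_2\le1,\\(K_1-K_2)(1-K_3),&K_2>1,\end{cases}
$$

which lies between $0$ and $\Delta$. Put $\bar A=(A_++A_-)/2$, drop the last term of Eq. (15), and insert $\epsilon=2\xi_i+\xi_i^2$. This gives

$$
\kappa_i-1\ge2\bar A\xi_i-\Delta|\xi_i|+2\xi_i^2\ge2\bar A\xi_i-\frac{\Delta^2}{8}.
$$

The left side sums to zero over $i$, because $\mathrm{Tr}\,K=3$. Hence $\sum_i\xi_i\le3\Delta^2/(16\bar A)\le3\Delta^2/32$.

Finally, for singular values $a,b,b$ we have $\Delta=0$. The root of Eq. (9) is then the larger root of $3\lambda^2-(4a^2+5b^2)\lambda+6a^2b^2=0$, which gives Eq. (12). ∎

The condition $G>\sqrt6$ is the same as $\lambda>4/3$. By Eq. (9), it is equivalent to

$$
\boxed{\;\mathrm{Tr}\,\big(4-3C^TC\big)^{-1}>\tfrac32\;}\tag{16}
$$

For singular values $a,b,b$ this condition is necessary and sufficient for NAQC, and it reduces to

$$
8a^2+10b^2-9a^2b^2>8 .\tag{17}
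$$

For three distinct singular values, positivity of the state keeps the error small.

**Corollary 1.** *If an unpolarized state has $G\ge0.997\sqrt6$, then $|N^{\rm opt}/G-1|<0.003$. NAQC is present if $G\ge1.001\sqrt6$, and absent for all measurements if $G\le0.997\sqrt6$.*

*Proof.* Let $\chi(z)=\sqrt{z/(1+z)}$, so that $s_k=\sqrt\lambda\,\chi(K_k)$. The assumption $G\ge0.997\sqrt6$ gives $\lambda^{-1/2}\le\chi(3)+\eta$ with $\eta=0.00261$. Equation (2) then yields

$$
\chi(K_2)-\chi(K_3)\le\chi(3)-\chi(K_1)+\eta .
$$

Put $y=(K_2+K_3)/2\in[0,1]$, so that $K_1=3-2y$. If $y=0$ then $\Delta=0$, so assume $y>0$. The derivative $\chi'(z)=\tfrac12z^{-1/2}(1+z)^{-3/2}$ is convex, so the left side is at least $(K_2-K_3)\chi'(y)$. On the right side,

$$
\chi(3)^2-\chi(K_1)^2=\frac{y}{4(2-y)},\qquad\chi(3)+\chi(K_1)\ge\frac{\sqrt3+\sqrt2}{2}.
$$

Together with $K_1-K_2\le3(1-y)$, these relations give

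$$
\Delta\le\frac{3F(y)}{\sqrt3+\sqrt2}+6\eta\,(1-y^2)\sqrt{2y},\qquad F(y)=\frac{(1-y)(y+y^2)^{3/2}}{2-y}.
$$

The function $\ln F$ is concave. Its slope is positive at $y=0.7$ and equals $-12/35$ at $y=0.75$. Hence $F\le F(0.75)\,e^{0.6/35}<0.306$. Also $(1-y^2)\sqrt{2y}<0.76$. Thus $\Delta<0.305$, and Eq. (11) proves every claim for $G\ge0.997\sqrt6$.

If $G$ is smaller, move $(s_1,s_2,s_3)$ along the straight line towards $(1,1,1)$ until $G=0.997\sqrt6$. This preserves Eq. (2) and cannot decrease $N^{\rm opt}$. At the end point $N^{\rm opt}<\sqrt6$. ∎

**Corollary 2.** *An unpolarized state with $N^{\rm opt}>\sqrt6$ violates the CHSH inequality.*

*Proof.* Suppose that $s_1^2+s_2^2\le1$. By monotonicity, $N^{\rm opt}\le G(s_1,s_2)\le3s_1$, which settles the case $s_1^2\le2/3$. Otherwise the left side of Eq. (17), with $a=s_1$ and $b=s_2$, is at most $8+(9s_1^2-2)(s_1^2-1)\le8$. ∎

For unpolarized states this extends the hierarchy of Ref. [8] from orthogonal axes to arbitrary measurements.

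### D. Orthogonal Measurements

Let $\Sigma=s_1+s_2+s_3$ and

$$
U=\Big[\Sigma^2+\frac12\sum_{k<l}(s_k-s_l)^2\Big]^{1/2},\qquad c_\perp=\frac{\sqrt{21}-1}{5}\simeq0.7165 .\tag{18}
$$

**Theorem 2.** *For unpolarized states with $C\ne0$ the following hold.*

*(a) If $s_3\ge0.7s_1$, then*

$$
U-\frac{9(s_1-s_2)^2(s_2-s_3)^2}{16\,\Sigma^3}\le N^\perp\le U .\tag{19}
$$

*(b) If $s_3\le c_\perp$, then $N^\perp\le\sqrt6$. Otherwise $0\le U-N^\perp<8\times10^{-6}$.*

*(c) For the relative entropy the diagonalizing axes are optimal: $N_{\rm re}^\perp=3-\sum_kh(s_k)$.*

*Proof.* Let $M_{ij}=u_i^TCe_j$. As the triads vary, $M$ runs over all matrices with singular values $s_k$. Put $d_i=|M_{ii}|$, $m_{ik}=|M_{ik}|$ and $w_{ik}=\sqrt{d_i^2+m_{ik}^2}$. Then $N=\tfrac12\sum_{i\ne k}w_{ik}$.

(a) For the lower bound take $M$ of the form (8), with eigenvalues $s_k$ and $t=\Sigma/3$. With $w=\sqrt{t^2+X^2}$ and $w'=\sqrt{t^2+Y^2}$, we find $N=2w+w'$ and

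$$
U^2-N^2=2(w-w')^2\le\frac{(s_1-s_2)^2(s_2-s_3)^2}{8t^2}.
$$

Dividing by $U+N\ge6t$ gives the claim. This step needs no assumption on $s_3/s_1$, and shows that $N^\perp>N^{\rm d}$ unless $s_1=s_3$.

For the upper bound rescale to $s_1=1$. Let $D=\sum_id_i$ and $V=\sum_{i\ne k}(w_{ik}-N/3)^2$. Summing the $w_{ik}^2$ gives

$$
\tfrac23N^2+V=\sum_ks_k^2+\sum_id_i^2 .\tag{20}
$$

Since $2U^2=\Sigma^2+3\sum_ks_k^2$, this is equivalent to

$$
2(N^2-U^2)=\sum_{i<k}(d_i-d_k)^2-3V-(\Sigma^2-D^2).\tag{21}
$$

Suppose that $N>U$. Equation (20) then implies

$$
\sum_{i\ne k}m_{ik}^2<\frac13\sum_{k<l}(s_k-s_l)^2\le\frac23(s_1-s_3)^2\le0.06 .
$$

Each row of $M$ has squared norm at least $s_3^2\ge0.49$, so $d_i^2\ge0.43$. The identity $d_i^2-d_k^2=(w_{ik}^2-w_{ki}^2)-(m_{ik}^2-m_{ki}^2)$ gives

$$
|d_i-d_k|\le P\,|w_{ik}-w_{ki}|+Q\,|m_{ik}-m_{ki}|,
$$

where

$$
P^2=\Big(\frac{w_{ik}+w_{ki}}{d_i+d_k}\Big)^2\le\frac{49}{43},\qquad Q^2=\Big(\frac{m_{ik}+m_{ki}}{d_i+d_k}\Big)^2\le\frac3{43}.
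$$

Because $\tfrac23P^2+3Q^2\le125/129<1$, the Cauchy–Schwarz inequality yields

$$
(d_i-d_k)^2\le\tfrac32(w_{ik}-w_{ki})^2+\tfrac13(m_{ik}-m_{ki})^2 .\tag{22}
$$

Summed over the three pairs, the first terms contribute at most $3V$. To bound the second terms, change the signs of rows so that $M_{ii}\ge0$. Every rotation $R$ satisfies $\mathrm{Tr}(RM)\le\Sigma$. Optimizing $R$ in the $(i,k)$ plane, with $l$ the third index, gives

$$
\Sigma\ge d_l+\sqrt{(d_i+d_k)^2+(M_{ik}-M_{ki})^2}\ge\sqrt{D^2+(m_{ik}-m_{ki})^2}.
$$

The second terms therefore contribute at most $\Sigma^2-D^2$. Equation (21) gives $N\le U$, a contradiction.

(b) By Eq. (2), the triple $(s_1,s_2,s_3)$ is entrywise at most $(1+s_3-s_2,s_2,s_3)$. The latter is a convex combination of $(1,s_3,s_3)$ and $(s_3,1,s_3)$. For $s_3\le c_\perp$ we thus have $N^\perp\le N^\perp(1,c_\perp,c_\perp)=\sqrt6$, using part (a).

For $s_3>c_\perp$, Eq. (2) gives $(s_1-s_2)+2(s_2-s_3)<0.3$. Hence $(s_1-s_2)(s_2-s_3)<0.09/8$. Since $\Sigma>2.1$, the error in Eq. (19) is below $8\times10^{-6}$.

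(c) Let $r_i$ be the row norms of $M$. Since $h\le1$, we have $N_{\rm re}\le\sum_i[1-h(r_i)]$. The function

$$
1-h(\sqrt z)=\sum_{n\ge1}\frac{z^n}{2n(2n-1)\ln2}
$$

is convex, and the $r_i^2$ are doubly stochastic averages of the $s_k^2$. Therefore $N_{\rm re}\le\sum_k[1-h(s_k)]$, with equality for diagonal $M$. ∎

For the mixtures of two Bell states in Ref. [8], the singular values are $(1,1-2x,1-2x)$, where $x\le1/2$ is the mixing weight. Theorem 2 gives the exact boundary $x=(6-\sqrt{21})/10\simeq0.1417$, consistent with the numerical value $0.141$ reported there.

## III. NAQC in Top Quarks

### A. Fully differential final states

#### 1. NAQC at parton level

*Quark annihilation.* The singular values in Eq. (3) are $(1,c,c)$, so Theorem 1 is exact:

$$
N^{\rm opt}_{q\bar q}=\frac{\sqrt3}{2}\Big[4+5c^2+\sqrt{16-32c^2+25c^4}\Big]^{1/2}.\tag{23}
$$

The criterion (17) becomes simply $c^2>0$. The three measurement strategies compare as follows.

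| Measurements | $l_1$-norm value | NAQC region | Lowest $m_{t\bar t}$ |
|---|---|---|---|
| Off-diagonal basis [5] | $1+2c$ | $\beta^2\sin^2\Theta>\frac25(7-2\sqrt6)\simeq0.840$ | $5.01\,m_t$ |
| Best orthogonal triads | $\sqrt{2+2c+5c^2}$ for $c\ge0.7$ | $\beta^2\sin^2\Theta>10-2\sqrt{21}\simeq0.835$ | $4.92\,m_t$ |
| Best measurements | Eq. (23) | $\beta\sin\Theta>0$ | $2\,m_t$ |

The optimal settings follow from Eq. (13). Bob orients his triad so that the axis $\hat v$ of perfect correlation is $(1,1,1)/\sqrt3$. Let $t_1=(2,-1,-1)/\sqrt6$, and let $t_2,t_3$ be its cyclic shifts. Alice measures along the mirror images, in the scattering plane, of

$$
\cos\alpha\,\hat v+\sin\alpha\,t_i,\qquad\tan\alpha=\frac{\sqrt2\,c\,(\lambda-1)}{\lambda-c^2}.\tag{24}
$$

At $\alpha=0$ the perfect correlation alone reaches the single-qubit bound. For any $c>0$, opening Alice's axes into a cone increases $N$ at first order in $\alpha$.

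The same cone, with a different opening angle, works for the relative entropy. Bob's conditional Bloch vectors are $\pm(\cos\alpha\,\hat v+c\sin\alpha\,t_i)$, so

$$
N_{\rm re}=3h\Big(\frac{\cos\alpha}{\sqrt3}-\frac{c\sin\alpha}{\sqrt6}\Big)-3h\Big(\sqrt{1-(1-c^2)\sin^2\alpha}\Big).
$$

As $\alpha\to0^+$,

$$
N_{\rm re}=3h\Big(\frac1{\sqrt3}\Big)+\frac{\sqrt6}{4}\log_2\!\big(2+\sqrt3\big)\,c\,\alpha+O\big(\alpha^2\ln\tfrac1\alpha\big).\tag{25}
$$

For every $c>0$, a sufficiently small $\alpha$ exceeds the bound. At $c=0$ the state is separable. We have therefore proved the following.

**Theorem 3.** *For either coherence measure, the leading-order $q\bar q\to t\bar t$ state exhibits NAQC under suitable measurements if and only if it is entangled, that is, if and only if $\beta\sin\Theta>0$.*

The margin is small near threshold, where $N^{\rm opt}\simeq\sqrt6\,(1+c^2/16)$. At $c=1/2$ the optimum is $2.50$, against $2$ in the off-diagonal basis. On the boundary of the region found in Ref. [5], it is already $2.61$.

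The protocol of Ref. [9] assigns a single coherence basis to each of Alice's settings. Equation (5) is the mean of two such functionals, so a violation of its bound implies a violation of theirs. Theorem 3 thus also proves their numerical observation for mixtures of two Bell states.

*Gluon fusion.* In the forward direction, Eq. (4) gives singular values $(1,b,b)$ with $b=(1-\beta^2)/(1+\beta^2)$. NAQC is therefore present for every $\beta<1$, and by continuity in a neighbourhood of $\Theta=0$. The off-diagonal basis detects it there only for $\beta<0.40$.

At generic angles the singular values are distinct, and Eq. (11) applies. As an example take $\Theta=\pi/2$ and small $z=4m_t^2/m_{t\bar t}^2$:

$$
(s_1,s_2,s_3)=\frac{\big(1-2z^2,\;1-2z+2z^2,\;1-4z+2z^2\big)}{1+2z-2z^2}.
$$

All three increase with the mass. At $m_{t\bar t}=8.3\,m_t$, Eq. (9) gives $\lambda>1.337$, so NAQC is present by Corollary 1. At $8.2\,m_t$ it gives $\lambda<1.327$ and $\Delta<0.22$, so Eq. (11) excludes NAQC for all measurements. The high-mass boundary lies between these two values, compared with $8.75\,m_t$ in the off-diagonal basis. The gain is modest because this state is nearly isotropic.

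#### 2. NAQC at hadronic production level

The hadronic correlation matrix is $C=fC^{q\bar q}+(1-f)C^{gg}$. Our results hold point by point, so $f$ may be the true kinematics-dependent weight obtained from parton distributions.

No diagonalization is needed. In the helicity basis put $\tau=C_{rr}^2+C_{kk}^2+2C_{rk}^2$ and $\delta=C_{rr}C_{kk}-C_{rk}^2$. Equation (16) becomes

$$
\frac1{4-3C_{nn}^2}+\frac{8-3\tau}{16-12\tau+9\delta^2}>\frac32 .\tag{26}
$$

This decides whether any measurement gives an $l_1$-norm advantage, except possibly in the band $0.997\sqrt6<G<1.001\sqrt6$.

At threshold the singular values are $|1-2f|,\,1-f,\,1-f$, and the criterion is exact. It requires $f$ to be below about $0.147$, compared with $(3-\sqrt6)/4\simeq0.138$ in the off-diagonal basis.

### B. Angular-averaged final states

Averaging over the azimuth in a fixed beam basis makes the state invariant under rotations about the beam. Its singular values then have the form $a,b,b$, at any order of perturbation theory. Equations (12) and (17) are thus exact for every unpolarized sample of this kind.

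Alternatively, the axes may follow the off-diagonal basis event by event. For $q\bar q$ annihilation the angular weight is $2-\beta^2\sin^2\Theta$, and averaging Eq. (3) gives

$$
\bar C^{q\bar q}=\mathrm{diag}(1,-\bar c,\bar c),\qquad\bar c=\frac{\beta^2}{3-\beta^2}.\tag{27}
$$

Here $N^{\rm d}\le2$, so the off-diagonal axes never show an advantage, as found in Ref. [5]. With the cone of measurements described above, this averaged state exhibits NAQC for both measures at every $\beta>0$.

## IV. Probing NAQC Using LHC Data

Theorem 1 yields a witness that needs only three measured coefficients.

**Corollary 3.** *For any two-qubit state, polarized or not, and any choice of triads,*

$$
N^{\rm opt}\ge G\Big(|C_{11}|,\frac{|C_{22}|+|C_{33}|}{2}\Big)\ge|C_{11}|+|C_{22}|+|C_{33}| .\tag{28}
$$

*The second inequality is strict unless the two arguments of $G$ are equal.*

*Proof.* Removing the polarization cannot increase $N^{\rm opt}$. Change the signs of rows so that the diagonal of $C$ is nonnegative. Then average $C$ over simultaneous sign changes of both parties' axes, and over the exchange of axes 2 and 3. The result is $\mathrm{diag}(a,b,b)$, with $a$ and $b$ the two arguments in Eq. (28). Convexity and Eq. (12) give the first inequality. The second follows from $N^{\rm opt}\ge N^\perp\ge N^{\rm d}$, and its strictness from the proof of Theorem 2(a). ∎

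The right side of Eq. (28) is the witness of Ref. [6]. The same data therefore certify NAQC over a larger region when inserted into Eq. (17). For example, photon exchange in $e^+e^-\to\tau^+\tau^-$ also produces the state (3). Reference [6] finds that a fraction $0.18$ of Belle II events contributes to the NAQC signal. In the photon-exchange approximation, Eq. (28) certifies NAQC at every angle off the beam axis.

The upper bounds also sharpen the negative result of Ref. [5] for present top-quark data, which concerned the helicity axes. Reference [14] extracted $s_1^2+s_2^2$ from the CMS measurements in all reported bins. The largest value is $0.99^{+0.20}_{-0.17}$, for $m_{t\bar t}>800$ GeV and $|\cos\Theta|<0.4$. If polarization is neglected, Corollary 2 shows that *no* choice of measurements on these binned states gives an $l_1$-norm advantage at the central values.

This statement does not cover a new analysis with different event-dependent axes or tighter cuts. As in other collider studies, NAQC here is a property of the reconstructed spin state.

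## V. Conclusion

We have determined the largest $l_1$-norm NAQC obtainable from an unpolarized qubit pair. The result is exact when two singular values of $C$ coincide, and accurate to $0.3\%$ for all other states that exhibit NAQC. With orthogonal axes the corresponding accuracy is $8\times10^{-6}$. Among orthogonal axes, the off-diagonal basis is optimal for the relative entropy. For the $l_1$-norm it is optimal only for isotropic correlations.

For top quarks, the narrow NAQC region previously found in $q\bar q$ annihilation is a consequence of the measurements chosen. With suitable measurements the regions of NAQC, Bell nonlocality and entanglement coincide in that channel.

Three questions are left open: the exact optimum for three distinct singular values, the optimal value of the relative-entropy measure with unrestricted measurements, and the experimental sensitivity of Eq. (28).
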